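\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ovl}{\overline}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\vp}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Completely complemented von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the identity of a von Neumann algebra $M$ may factor
$$Id_M=vu: M\stackrel{u}{\longrightarrow}N\stackrel{v}{\longrightarrow}M$$
with $u,v$ completely bounded, although it has no completely positive factorization through $N\vt B(\ell_2)$. Thus the theorem of Christensen--Sinclair, Pisier and Haagerup for $N=B(H)$ does not extend to general $N$. Our examples yield a continuum of II$_1$ factors with property (T) that are all completely isomorphic as operator spaces, while no two are stably isomorphic. We also construct a II$_1$ factor with separable predual that contains, as a completely complemented subspace, every von Neumann algebra with separable predual and the weak* completely bounded approximation property. No such factor exists if the embeddings are required to be $*$-homomorphisms, or merely decomposable maps.
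\end{abstract}

When a von Neumann algebra $M$ is a subalgebra of another one $N$, the existence of a completely bounded (c.b.) projection from $N$ onto $M$ implies that of a completely positive (c.p.) one. This goes back to Christensen and Sinclair \cite{CS2} and Pisier \cite{P95}. If $N=B(H)$, the embedding need not be multiplicative: by a theorem of Haagerup (see \cite[Chap.~23]{P20}), a factorization
\begin{equation}\label{e0}
Id_M: M\stackrel{u}{\longrightarrow}N\stackrel{v}{\longrightarrow}M
\end{equation}
with $u,v$ c.b.\ forces $M$ to be injective, so that there is one with $u,v$ c.p.

It is natural to ask whether these are two cases of one theorem. \emph{Does a c.b.\ factorization \eqref{e0} always give a c.p.\ factorization through $N\vt B(\ell_2)$?} This is a basic question for the classification of von Neumann algebras as operator spaces. The complete isomorphisms found by Christensen and Sinclair \cite{CS1} between injective algebras, and by Arias \cite{Ar} between free group factors, come from c.p.\ factorizations in both directions and Pe\l czy\'nski's decomposition method. A positive answer would say that, up to amplification, there is no other source of complete isomorphisms. The rigidity theory of II$_1$ factors, which applies to c.p.\ maps, could then be used to tell their operator spaces apart.

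We show that the answer is negative, even for factors with property (T). The obstruction to c.p.\ factorizations is the separability argument by which Ozawa \cite{Oz04} proved that there is no separable universal II$_1$ factor, and which Nicoara, Popa and Sasyk \cite{NPS} applied to twisted group factors. On the other hand, for a suitable hyperbolic group, twisting does not change the operator space after tensoring with the hyperfinite factor $R$ (Theorem \ref{t1}).

Moreover, under an approximation property, Ozawa's conclusion is reversed in the operator space category (Theorem \ref{t2}). This is the analogue for von Neumann algebras of the complementably universal Banach space of Pe\l czy\'nski \cite{Pe} and Kadec \cite{Ka}. The closest earlier result is due to Pisier \cite{P21}: a QWEP von Neumann algebra whose predual is separable and has the bounded approximation property is isomorphic, as a Banach space, to a complemented subspace of $B(\ell_2)$. There the embedding cannot be c.b.\ unless the algebra is injective. In Theorem \ref{t2} all the maps are c.b., and QWEP is not assumed.

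\section{Main results}

Except for ultraproducts, biduals and their tensor products, our von Neumann algebras have separable preduals. We call $M$ tracial if it is equipped with a faithful normal tracial state. Direct sums are meant in the $\ell_\infty$-sense, and $X\simeq Y$ means that $X$ and $Y$ are completely isomorphic. A map is decomposable if it is a linear combination of c.p.\ maps.

We denote by $\Lambda(M)$ the least $c$ such that $Id_M$ is the pointwise weak* limit of a net of normal finite rank maps of c.b.\ norm at most $c$. Thus $\Lambda(M)<\infty$ is the weak* completely bounded approximation property.

\begin{dfn}
We write $M\prec_c N$ if there is a factorization \eqref{e0} in which $u$ is normal with $\|u\|_{cb}\le c$, and $v$ is a c.p.\ contraction. We write $M\prec N$ if this holds for some $c$.
\end{dfn}

In that case $M\simeq u(M)$, and $uv$ is a c.b.\ projection from $N$ onto $u(M)$. Note that $v$ is not assumed normal. The relation is transitive, and the constants multiply.

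\begin{thm}\label{t1}
There are a hyperbolic group $\Gamma$ with property (T) and twisted group II$_1$ factors $L_t$ $(t\in\T)$ of $\Gamma$, with $L_1=L(\Gamma)$, having the following properties.
\begin{enumerate}
\item[\rm(i)] For all $t,t'$ we have $L_t\prec L_{t'}\vt R$ and $L_t\vt R\simeq L_{t'}\vt R$.
\item[\rm(ii)] Let $N$ be any von Neumann algebra with separable predual. There are at most countably many $t$ such that $Id_{L_t}=vu$ with $u:L_t\to N$ decomposable and $v:N\to L_t$ c.b.
\end{enumerate}
\end{thm}

Applying (ii) to $L(\Gamma)\vt R\vt B(\ell_2)$, we obtain the answer to our question.

\begin{cor}
Let $N=L(\Gamma)\vt R$. For all $t$ outside a countable set, the identity of $L_t$ factors through $N$ by c.b.\ maps, but it does not factor through $N\vt B(\ell_2)$ by c.p.\ maps.
\end{cor}

\begin{rem}
Pisier and Roydor \cite{PR} have recently developed a version of operator space theory whose morphisms are the maximally bounded maps. Between von Neumann algebras these are exactly the decomposable maps. By Theorem \ref{t1}, the factors $L_t\vt R$ form a single isomorphism class in the usual theory, and a continuum of classes in the maximal one.
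\end{rem}

One may replace $R$ by a rigid factor. The next statement is the only one that relies on the recent preprint \cite{Long}.

\begin{cor}\label{cT}
There is a continuum of completely isomorphic II$_1$ factors with property (T), no two of which are stably isomorphic.
\end{cor}

Our second main result concerns universality.

\begin{thm}\label{t2}
\begin{enumerate}
\item[\rm(i)] There is a II$_1$ factor $U$ with separable predual such that $M\prec_{\Lambda(M)}U$ for every von Neumann algebra $M$ with separable predual and $\Lambda(M)<\infty$.
\item[\rm(ii)] Let $c\ge1$, and consider the class of von Neumann algebras $M$ with separable predual and $\Lambda(M)\le c$. It has a member $U_c$ in which all the members embed as completely complemented subspaces. This property determines $U_c$, within the class, up to complete isomorphism.
\end{enumerate}
\end{thm}

\begin{rem}
We will see that $\sup_t\Lambda(L_t)<\infty$. Hence, by Theorem \ref{t1} (ii), the embeddings in Theorem \ref{t2} (i) cannot all be chosen decomposable, whatever the choice of $U$.
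\end{rem}

The proof of Theorem \ref{t1} (i) also applies to measure equivalence. Recall that a coupling of two countable groups is a standard $\sigma$-finite measure space on which they act by commuting measure preserving actions, each with a fundamental domain of finite measure.

\begin{thm}\label{t3}
Let $\Omega$ be a coupling of two countable weakly amenable groups $\Gamma_1,\Gamma_2$. Assume that $L_\infty(\Omega/\Gamma_2)\rtimes\Gamma_1$ and $L_\infty(\Omega/\Gamma_1)\rtimes\Gamma_2$ are Connes embeddable. Then $L(\Gamma_1)\vt R\simeq L(\Gamma_2)\vt R$.
\end{thm}

We refer to \cite{ER,P03} for operator spaces, and to \cite{BO,P20} for tensor products and approximation properties.

\section{Approximation and factorization properties}\label{s2}

We fix a free ultrafilter $\omega$ on $\mathbb N$. We will use freely that a von Neumann subalgebra of a tracial algebra is the range of a normal conditional expectation.

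Assume $\Lambda(M)<\infty$. Passing to convex combinations, and using the separability of $M_*$, we find a sequence of normal finite rank maps $T_k$ on $M$ such that
\begin{equation}\label{e1}
\|T_k\|_{cb}\le\Lambda(M)\quad\text{and}\quad\|fT_k-f\|\to0\quad\forall f\in M_*.
\end{equation}
This allows us to pass from local factorizations to a global one. The argument is the c.b.\ version of one in \cite[\S5]{P21}; see also \cite{Jo}.

\begin{lem}\label{glob}
Assume $\Lambda(M)<\infty$. Suppose that for each finite dimensional $E\subset M$ the inclusion $E\to M$ lies in the pointwise weak* closure of the set of maps $vw$, where $w:E\to N$ satisfies $\|w\|_{cb}\le c$ and $v:N\to M$ is a c.p.\ contraction. Then $M\prec_{c\Lambda(M)}\ell_\infty(N)$.
\end{lem}

\begin{proof}
Let $(f_i)$ be dense in $M_*$ and let $E_k=T_k(M)$. Choose $w_k:E_k\to N$ and $v_k:N\to M$ as in the assumption, with
$$\|f_iv_kw_k-f_i{}_{|E_k}\|\le1/k\qquad(i\le k).$$
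Then $v_kw_kT_k(x)\to x$ weak* for all $x\in M$. Set
$$u(x)=(w_kT_k(x))_k,\qquad v((y_k)_k)=\text{weak*-}\lim\nolimits_\omega v_k(y_k).$$
Since $T_k$ is normal and of finite rank, $w_kT_k$ is normal. Hence $u$ is normal, with $\|u\|_{cb}\le c\Lambda(M)$. Moreover $v$ is a c.p.\ contraction and $vu=Id_M$.
\end{proof}

The c.p.\ maps $v$ will be provided by the following standard fact.

\begin{lem}\label{ultra}
Let $(N_k,\tau_k)$ and $(M,\tau)$ be tracial algebras, with no restriction on the preduals. Let $A\subset\oplus N_k$ be a unital $*$-subalgebra, and let $\rho:A\to M$ be a unital $*$-homomorphism such that $\tau(\rho(a))=\lim_\omega\tau_k(a_k)$ for all $a=(a_k)\in A$. Then $\rho$ extends to a unital c.p.\ map from $\oplus N_k$ to $M$.
\end{lem}

\begin{proof}
Let $P$ be the von Neumann algebra generated by the image of $A$ in the tracial ultraproduct of the $N_k$'s. Since $\rho$ preserves the traces, it induces a normal embedding of $P$ in $M$. We compose the quotient map onto the ultraproduct, the conditional expectation onto $P$, and this embedding.
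\end{proof}

A von Neumann algebra $M$ is weakly exact if, for any ideal $J$ in a unital $C^*$-algebra $B$, every representation of $M\otimes_{\min}B$ that is normal on $M$ and vanishes on $M\otimes J$ factors through $M\otimes_{\min}(B/J)$. Ozawa \cite[Th.~2]{Oz07} proved that a weakly exact $M$ satisfies (i) below, even with unital c.p.\ maps when $E$ is an operator system.

\begin{lem}\label{wex}
Assume $\Lambda(M)<\infty$.
\begin{enumerate}
\item[\rm(i)] For any finite dimensional $E\subset M$, the inclusion $E\to M$ is a pointwise weak* limit of maps of the form
$E\stackrel{\varphi}{\longrightarrow}S\stackrel{\psi}{\longrightarrow}M$,
where $S$ is a subspace of a matrix algebra and $\varphi,\psi$ are complete contractions.
\item[\rm(ii)] There are subspaces $S_k$ of matrix algebras, normal maps $\alpha_k:M\to S_k$ with $\|\alpha_k\|_{cb}\le\Lambda(M)$, and complete contractions $\beta_k:S_k\to M$, such that $\|f\beta_k\alpha_k-f\|\to0$ for all $f\in M_*$.
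\end{enumerate}
\end{lem}

\begin{proof}
For (i) it suffices to recall why $M$ is weakly exact. Let $\pi$ be a representation as in the definition, and let $y$ be in the kernel of $M\otimes_{\min}B\to M\otimes_{\min}(B/J)$. All the slices $(f\otimes Id)(y)$ are in $J$, so $(T_k\otimes Id)(y)\in M\otimes J\subset\ker\pi$. Now $\pi\circ(T_k\otimes Id)$ tends to $\pi$ pointwise in the weak operator topology. Indeed, this holds on elementary tensors by normality, and the sequence is bounded. Hence $\pi(y)=0$.

For (ii), apply (i) to $E=T_k(M)$ and set $\alpha_k=\varphi T_k$, $\beta_k=\psi$, where $\psi\varphi$ is chosen close to the inclusion as in the proof of Lemma \ref{glob}.
\end{proof}

We turn to the decomposition method. Let $X,Y$ be operator spaces, each completely isomorphic to a completely complemented subspace of the other. Then
\begin{equation}\label{pel}
X\simeq\ell_\infty(X)\quad\Longrightarrow\quad X\simeq Y.
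\end{equation}
Indeed, $X\simeq X\oplus X$ gives $Y\simeq X\oplus Y$. Writing $X\simeq Y\oplus Z$, we also have $X\simeq\ell_\infty(Y\oplus Z)\simeq X\oplus Y$.

It is convenient to use the notation
$$N^s=\bigoplus_{n\ge1}\ell_\infty(M_n(N)).$$
Both $\ell_\infty(N^s)$ and $(N^s)^s$ are $*$-isomorphic to $N^s$. Moreover $M\prec_cN$ implies $M^s\prec_cN^s$.

\begin{lem}\label{stab}
We have $N^s\prec_1N\vt R\prec_1N^s$ and $N\vt R\simeq N^s$. If $M\prec N^s$ and $N\prec M^s$, then $M\vt R\simeq N\vt R$.
\end{lem}

\begin{proof}
The first relation holds because $\mathbb C^s$ is $*$-isomorphic to a von Neumann subalgebra of $R$. Let $E_k$ be the trace preserving expectations onto an increasing sequence of matrix algebras generating $R$. The second relation is given by $u(x)=((Id\otimes E_k)(x))_k$ and $v((y_k))=\text{weak*-}\lim_\omega y_k$. Under the last assumption we have $M^s\prec N^s\prec M^s$. The complete isomorphisms now follow from \eqref{pel}.
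\end{proof}

\section{A lifting argument}

The next statement is the main step toward Theorems \ref{t1} and \ref{t3}. An embedding of $M$ into an ultraproduct need not have local c.b.\ liftings of bounded norm. It does have them, approximately, if it is the restriction of a normal representation of $B(K)$ as below. The passage through a bidual is in the spirit of Effros and Haagerup \cite{EH}.

\begin{pro}\label{lift}
Let $M\subset B(K)$ and $N\subset B(H)$ be von Neumann algebras, with $N$ tracial and $c=\Lambda(M)\Lambda(N)<\infty$. Let $Q$ be the tracial ultraproduct along $\omega$ of matrix algebras $M_{n(k)}$. Assume that there is a unital normal $*$-homomorphism
$$\pi:B(K)\to B(H)\vt Q\quad\text{such that}\quad\pi(M)\subset N\vt Q.$$
Then $M\prec_cN^s$.
\end{pro}

\begin{proof}
Let $D=\oplus M_{n(k)}$ and let $q:D\to Q$ be the quotient map. By Lemma \ref{ultra}, the map $Id\otimes q$, defined on the algebraic tensor product, extends to a unital c.p.\ map
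$$v_0:N\vt D=\oplus M_{n(k)}(N)\to N\vt Q.$$
Since $B(K)$ is a factor, $\pi$ is injective. Since $N\vt Q$ is tracial, there is a normal unital c.p.\ map $P:N\vt Q\to M$ with $P\pi(x)=x$ for $x\in M$. We set $v=Pv_0$.

Fix a nonzero finite dimensional $E\subset M$. Let $\alpha:N\to S\subset M_n$ and $\beta:S\to N$ be one of the pairs given by Lemma \ref{wex} (ii). We claim that there is a net of maps $w_\nu:E\to S\otimes_{\min}D$ with $\|w_\nu\|_{cb}\le\Lambda(N)$ such that
\begin{equation}\label{e2}
(\beta\otimes q)w_\nu(x)\to(\beta\alpha\otimes Id_Q)\pi(x)\quad\text{weak*},\qquad x\in E.
\end{equation}

Let $(x_i)$ be a basis of $E$ and let $(b_i)$ be the dual basis. We embed $E^*$ completely isometrically in $B=B(\ell_2)$. For any map $w$ from $E$ to an operator space we have
\begin{equation}\label{e3}
\|w\|_{cb}=\Big\|\sum w(x_i)\otimes b_i\Big\|_{\min}.
\end{equation}
In particular $\|\sum x_i\otimes b_i\|_{\min}=1$.

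Let $C=(D\otimes_{\min}B)^{**}$. We regard $D^{**}$ (the weak* closure of $D\otimes1$) and $B$ as commuting subalgebras of $C$. The normal extension $\ddot q:D^{**}\to Q$ of $q$ is onto, so there is a normal, non-unital $*$-homomorphism $j:Q\to D^{**}$ with $\ddot qj=Id_Q$. Then
$$\pi_1=(Id\otimes j)\pi:B(K)\to B(H)\vt C$$
is a normal $*$-homomorphism whose range commutes with $1\otimes B$. If $e\in B(K)$ is a projection of finite rank, then $eB(K)e\otimes B$ has a unique $C^*$-norm, and hence
$$\Big\|\sum\pi_1(ex_ie)(1\otimes b_i)\Big\|\le\Big\|\sum ex_ie\otimes b_i\Big\|_{\min}\le1.$$
We let $e$ increase to $1$. By the normality of $\pi_1$, the element
$$y=\sum\pi_1(x_i)(1\otimes b_i)$$
has norm at most $1$. It belongs to $N\vt C$, because $\pi(M)\subset N\vt Q$. Since $\alpha$ is normal, we may form
$$z=(\alpha\otimes Id_C)(y)=\sum(\alpha\otimes j)(\pi(x_i))\,(1\otimes b_i)\in M_n\otimes C,$$
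and $\|z\|\le\Lambda(N)$.

Now $M_n\otimes C$ is the bidual of $M_n\otimes D\otimes_{\min}B$. In the latter algebra consider the subspace $Y=S\otimes D\otimes E^*$. As a Banach space, it is isomorphic to a finite direct sum of copies of $D$. Its bidual is thus $S\otimes D^{**}\otimes E^*$, and it is identified isometrically with the weak* closure of $Y$ in $M_n\otimes C$. The formula for $z$ shows that $z$ lies in this closure. By Goldstine's theorem, $z$ is the weak* limit of a net
$$\sum w_\nu(x_i)\otimes b_i\in Y$$
bounded by $\Lambda(N)$. This defines $w_\nu$, and $\|w_\nu\|_{cb}\le\Lambda(N)$ by \eqref{e3}. Moreover $w_\nu(x_i)\to(\alpha\otimes j)\pi(x_i)$ weak* in $S\otimes D^{**}$. Applying the weak* continuous map $\beta\otimes\ddot q$, we obtain \eqref{e2}.

The maps $(\beta\otimes Id_D)w_\nu:E\to N\vt D$ have c.b.\ norm at most $\Lambda(N)$. By \eqref{e2} and the normality of $P$,
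$$v(\beta\otimes Id_D)w_\nu(x)=P(\beta\otimes q)w_\nu(x)\to P(\beta\alpha\otimes Id_Q)\pi(x)\quad\text{weak*}.$$
As $(\alpha,\beta)$ runs through the sequence in Lemma \ref{wex} (ii), the maps $\beta\alpha\otimes Id_Q$ remain bounded, and their preadjoints converge to the identity on $N_*\otimes Q_*$. So the last expression tends weak* to $P\pi(x)=x$. By Lemma \ref{glob} we have $M\prec_c\ell_\infty(N\vt D)$, and the latter algebra is $*$-isomorphic to a direct summand of $N^s$.
\end{proof}

For a coupling, the homomorphism $\pi$ comes from the usual description in terms of fundamental domains. See \cite{IPR,DV} for its non-commutative generalizations.

\begin{proof}[Proof of Theorem \ref{t3}]
By weak amenability $\Lambda(L(\Gamma_i))<\infty$. Let $X=\Omega/\Gamma_2$. We may identify $\Omega$ with $\Gamma_2\times X$ in such a way that $g\in\Gamma_1$ acts by $g(h,x)=(\gamma(g,x)h,gx)$, for a cocycle $\gamma$ with values in $\Gamma_2$. We embed $L_\infty(X)\rtimes\Gamma_1$, with its canonical unitaries $u_g$, in a matrix ultraproduct $Q$. By the cocycle identity,
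$$V_g=\sum_{h\in\Gamma_2}\lambda(h)\otimes u_g1_{\{\gamma(g,\cdot)=h\}}$$
defines a unitary representation of $\Gamma_1$ in $L(\Gamma_2)\vt Q$. It implements the action of $\Gamma_1$ on
$$L_\infty(\Omega)=\ell_\infty(\Gamma_2)\vt L_\infty(X)\subset B(\ell_2(\Gamma_2))\vt Q.$$
Let $e$ be the indicator function of a fundamental domain for $\Gamma_1$. The elements $V_geV_{g'}^*$ are matrix units whose diagonal sums to $1$. They define a unital normal $*$-homomorphism $\pi$ on $B(\ell_2(\Gamma_1))$, and
$$\pi(\lambda(g))=\sum_{g'}V_{gg'}eV_{g'}^*=V_g.$$
By Proposition \ref{lift}, $L(\Gamma_1)\prec L(\Gamma_2)^s$. We conclude by symmetry and Lemma \ref{stab}.
\end{proof}

\section{Counterexamples}

We first construct the group. We use the version of the Rips construction due to Belegradek and Osin \cite{BeO} (see also \cite{OW}). It says that for any non-elementary hyperbolic group $H$ and any finitely presented group $\Gamma_0$ there is an exact sequence
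\begin{equation}\label{rips}
1\to\Delta\to\Gamma\to\Gamma_0\to1
\end{equation}
in which $\Gamma$ is hyperbolic and $\Delta$ is a quotient of $H$. We refer to \cite{BHV} for property (T).

\begin{lem}\label{grp}
There are a countable group $G$ with property (T) and a central element $z\in G$ of infinite order such that:
\begin{enumerate}
\item[\rm(i)] $\Gamma=G/\langle z\rangle$ is an infinite hyperbolic group whose non-trivial conjugacy classes are infinite;
\item[\rm(ii)] for each $s\in\T$ there is a unitary representation $\sigma$ of $G$ in a tracial ultraproduct of matrix algebras, with $\sigma(z)=s1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be a torsion free subgroup of finite index in $SL_3(\Z)$. Let $G_0\subset SL_5(\Z)$ consist of the matrices
$$\begin{pmatrix}1&a&m\\0&A&b\\0&0&1\end{pmatrix},$$
where $A\in\Sigma$, $m\in\Z$, and $a,b$ are an integral row and column. The element $z_0$ given by $A=1$, $a=0$, $b=0$, $m=1$ is central. The quotient $\Gamma_0=G_0/\langle z_0\rangle$ is of the form $\Z^6\rtimes\Sigma$, so it is torsion free and finitely presented.

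The subgroups $\{b=0,m=0\}$ and $\{a=0,m=0\}$ of $G_0$ are isomorphic to finite index subgroups of $\Z^3\rtimes SL_3(\Z)$, and hence have (T). Each power of $z_0$ is the commutator of an element of the first one and an element of the second. So every element of $G_0$ is a product of six elements of these two subgroups. It follows that $G_0$, and hence $\Gamma_0$, has (T).

We take for $H$ a cocompact lattice in $Sp(2,1)$. Then $\Delta$ and $\Gamma$ in \eqref{rips} have (T), and $\Gamma$ is non-elementary. Its largest finite normal subgroup lies in $\Delta$, since $\Gamma_0$ is torsion free. After dividing by it, we may assume that the non-trivial conjugacy classes of $\Gamma$ are infinite. Let $G\subset\Gamma\times G_0$ consist of the pairs whose two entries have the same image in $\Gamma_0$, and let $z=(1,z_0)$. Then $G/\langle z\rangle=\Gamma$. Moreover $G$ maps onto $G_0$ with kernel $\Delta$, so it has (T).

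If $s^r=1$, reduce $G_0$ modulo $r$. The image of $z_0$ is central and of order $r$. Its $s$-eigenspace in the regular representation of this finite group is a nonzero finite dimensional representation of $G$ in which $z$ acts as $s$. A general $s$ is a limit of roots of unity, and we take the ultraproduct of the corresponding representations.
\end{proof}

Let $g\mapsto\dot g$ denote the quotient map from $G$ to $\Gamma$. Choose a section $h\mapsto\hat h$ with $\hat 1=1$, and define integers $m(g,h)$ by
$$g\hat h=z^{m(g,h)}\,\widehat{\dot gh}\qquad(g\in G,\ h\in\Gamma).$$
For $t\in\T$, the representation of $G$ induced from the character $z\mapsto t$ acts on $\ell_2(\Gamma)$ by
$$\lambda_t(g)\delta_h=t^{m(g,h)}\delta_{\dot gh}.$$
We set $L_t=\lambda_t(G)''$. This is a twisted group von Neumann algebra of $\Gamma$. It is a II$_1$ factor by Lemma \ref{grp} (i), and it has property (T) since $G$ does.

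\begin{proof}[Proof of Theorem \ref{t1} {\rm(i)}]
Hyperbolic groups are weakly amenable \cite{Oz08}. That is, there are finitely supported functions $\varphi_k$ on $\Gamma$, tending pointwise to $1$, such that the Schur multipliers $[\varphi_k(hh'^{-1})]$ have uniformly bounded c.b.\ norms on $B(\ell_2(\Gamma))$. These multipliers are normal, tend pointwise weak* to the identity, and take $\lambda_t(g)$ to $\varphi_k(\dot g)\lambda_t(g)$. Hence $\sup_t\Lambda(L_t)<\infty$.

Fix $t,t'\in\T$, and let $\sigma:G\to Q$ be given by Lemma \ref{grp} (ii) with $s=t/t'$. We use Fell's absorption principle. Consider the unitary
$$V=\sum_he_{hh}\otimes\sigma(\hat h)\in B(\ell_2(\Gamma))\vt Q.$$
Since $\sigma(g)\sigma(\hat h)=(t/t')^{m(g,h)}\sigma(\widehat{\dot gh})$, we have
$$V(\lambda_t(g)\otimes1)V^*=\lambda_{t'}(g)\otimes\sigma(g).$$
Thus $\pi(x)=V(x\otimes1)V^*$ maps $L_t$ into $L_{t'}\vt Q$. By Proposition \ref{lift} we have $L_t\prec(L_{t'})^s$. As $t,t'$ are arbitrary, Lemma \ref{stab} gives both assertions.
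\end{proof}

For the second part we need two theorems of Haagerup. Here $\ovl N$ denotes the complex conjugate of $N$, and $(y_i)$ is any finite family in $N$. First, for any c.b.\ map $v:N\to M$,
\begin{equation}\label{h1}
\Big\|\sum\ovl{v(y_i)}\otimes v(y_i)\Big\|_{\ovl M\otimes_{\max}M}\le\|v\|_{cb}^2\Big\|\sum\ovl{y_i}\otimes y_i\Big\|_{\ovl N\otimes_{\max}N}.
\end{equation}
Secondly, if $N\subset B(H)$ is in standard form with conjugation $J$, then
\begin{equation}\label{h2}
\Big\|\sum\ovl{y_i}\otimes y_i\Big\|_{\ovl N\otimes_{\max}N}=\Big\|\sum Jy_iJy_i\Big\|_{B(H)}.
\end{equation}
See \cite[Cor.~22.19 and Th.~23.39]{P20}. We also use that the tensor product of two decomposable maps is bounded between the maximal tensor products, with norm at most the product of their decomposable norms (see \cite[Chap.~6]{P20}).

\begin{proof}[Proof of Theorem \ref{t1} {\rm(ii)}]
Suppose the assertion fails. Then there are a constant $c$, an uncountable set $I\subset\T$, and factorizations $Id_{L_t}=v_tu_t$ through $N$, with $\|u_t\|_{dec}\le c$ and $\|v_t\|_{cb}\le c$ for all $t\in I$. Set $y_t(g)=u_t(\lambda_t(g))$.

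By property (T) there are a finitely supported probability $\mu$ on $G$ and $\kappa<1$ such that $\|\sum\mu(g)\rho(g)\|\le\kappa$ for every unitary representation $\rho$ without nonzero invariant vectors. Replacing $\mu$ by a convolution power, we may assume $\kappa<c^{-4}$. With $N$ in standard form, let
$$a(t',t)=\sum_g\mu(g)\,Jy_{t'}(g)J\,y_t(g)\qquad(t,t'\in I).$$

Assume $t'\ne t$. In the representation $g\mapsto\ovl{\lambda_{t'}(g)}\otimes\lambda_t(g)$, with values in $\ovl{L_{t'}}\otimes_{\max}L_t$, the element $z$ acts as a scalar different from $1$. Hence
$$\Big\|\sum\mu(g)\ovl{\lambda_{t'}(g)}\otimes\lambda_t(g)\Big\|_{\max}\le\kappa.$$
Applying $\ovl{u_{t'}}\otimes u_t$ and then the representation $\ovl y\otimes x\mapsto JyJx$, we find
\begin{equation}\label{off}
\|a(t',t)\|\le c^2\kappa\qquad(t'\ne t).
\end{equation}
On the other hand, the trace vector of $L_t$ is fixed under conjugation by each $\lambda_t(g)$. Since $v_t(y_t(g))=\lambda_t(g)$, we deduce from \eqref{h1} and \eqref{h2} that
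\begin{equation}\label{diag}
1\le\Big\|\sum\mu(g)\ovl{\lambda_t(g)}\otimes\lambda_t(g)\Big\|_{\max}\le c^2\|a(t,t)\|.
\end{equation}

The closed balls of $N$ are weak* compact and metrizable, and $I$ is uncountable. So there are $t\in I$ and a sequence $(t_k)$ in $I\setminus\{t\}$ such that $y_{t_k}(g)\to y_t(g)$ weak* for each $g$ in the support of $\mu$. Then $a(t_k,t)\to a(t,t)$ in the weak operator topology. By \eqref{off} we have $\|a(t,t)\|\le c^2\kappa$, and \eqref{diag} gives $1\le c^4\kappa$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cT}]
By \cite[Th.~C]{Long} there is a II$_1$ factor $P$ with separable predual and property (T) that is $*$-isomorphic to $P\vt P$. The factors $F_t=L_t\vt P$ have property (T). Since $R\subset P$, each of $F_t$ and $F_t\vt R$ embeds in the other as a von Neumann subalgebra. By \eqref{pel} and Lemma \ref{stab},
$$F_t\simeq F_t\vt R=(L_t\vt R)\vt P.$$
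For any von Neumann algebra $A$ we have $A\vt P=CB(P_*,A)$ completely isometrically \cite[\S7.2]{ER}. Thus the complete isomorphism class of $A\vt P$ depends only on that of $A$. By Theorem \ref{t1} (i), the $F_t$'s are all completely isomorphic.

If $F_t$ is stably isomorphic to $F_{t'}$, then $Id_{L_t}$ factors through $F_{t'}\vt B(\ell_2)$ by c.p.\ maps. For a given $t'$ this happens for at most countably many $t$, by Theorem \ref{t1} (ii). It remains to select one factor in each stable isomorphism class.
\end{proof}

\section{Universal algebras}

The finite dimensional operator spaces of a given dimension $d>2$ do not form a separable space for the c.b.\ distance \cite{JP}. Lemma \ref{wex} lets us avoid this difficulty, because it reduces matters to subspaces of matrix algebras.

\begin{pro}\label{univ}
Let $\mathcal C$ be a non-empty class of tracial von Neumann algebras. There is a countable family $(P_i)$ in $\mathcal C$ such that $U_{\mathcal C}=\oplus_i\ell_\infty(P_i)$ satisfies $M\prec_{\Lambda(M)}U_{\mathcal C}$ for every $M\in\mathcal C$ with $\Lambda(M)<\infty$.
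\end{pro}

\begin{proof}
Fix $n,d\ge1$. Call a triple $(s,P,x)$ admissible if $s=(s_1,\dots,s_d)$ is linearly independent in $M_n$, $P\in\mathcal C$, $x=(x_1,\dots,x_d)\in P^d$, and $s_i\mapsto x_i$ defines a complete contraction on the span of $s$. To this triple we associate $s$ and the family of all the $*$-moments of $x$. This is a point of the separable metrizable space $M_n^d\times\mathbb C^{\mathbb N}$. We choose countably many admissible triples whose points are dense in the set of all the points so obtained. We do this for all $n,d$, and let $(P_i)$ be the algebras that occur.

Let $M\in\mathcal C$ and $S\subset M_n$, and let $\psi:S\to M$ be a complete contraction. Take a basis $s$ of $S$ and set $x_i=\psi(s_i)$. There are chosen triples $(s^k,N_k,x^k)$ such that $s^k\to s$ in norm and $x^k\to x$ in $*$-moments. Define $w_k:S\to N_k$ by $w_k(s_i)=x_i^k$. If $(f_i)$ is the basis dual to $s$, then
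$$\|w_k\|_{cb}\le1+\sum_i\|f_i\|\,\|s_i^k-s_i\|.$$
Given $\vp>0$, we discard finitely many terms, so that $w=(w_k):S\to\oplus N_k$ satisfies $\|w\|_{cb}\le1+\vp$.

By the convergence of the moments, $w(s_i)\mapsto x_i$ extends to a $*$-homomorphism, defined on the unital $*$-algebra generated by $w(S)$, to which Lemma \ref{ultra} applies. So there is a unital c.p.\ map $v:\oplus N_k\to M$ with $vw=\psi$. Note that $\oplus N_k$ is $*$-isomorphic to a direct summand of $U_{\mathcal C}$. Thus $(1+\vp)^{-1}\psi$ factors through $U_{\mathcal C}$ as a complete contraction followed by a c.p.\ contraction.

Now assume $\Lambda(M)<\infty$. By what precedes and Lemma \ref{wex} (i), the assumption of Lemma \ref{glob} holds with $N=U_{\mathcal C}$ and $c=1$. Since $\ell_\infty(U_{\mathcal C})$ is $*$-isomorphic to $U_{\mathcal C}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
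We first reduce to tracial algebras. Let $\widetilde M$ be the crossed product of $M$ by a modular automorphism group. It is semifinite, with separable predual. By Anantharaman-Delaroche \cite{AD}, a crossed product by an amenable locally compact group does not change $\Lambda$, so $\Lambda(\widetilde M)=\Lambda(M)$. Since $M$ is the fixed point algebra of the dual action, averaging with an invariant mean on $\mathbb R$ gives a conditional expectation from $\widetilde M$ onto $M$. Thus $M\prec_1\widetilde M$.

Let $(p_k)$ be nonzero projections of finite trace in $\widetilde M$, increasing to $1$, and let $N_k=p_k\widetilde Mp_k$. Each $N_k$ is tracial, with $\Lambda(N_k)\le\Lambda(M)$. The maps $x\mapsto(p_kxp_k)$ and $(y_k)\mapsto\text{weak*-}\lim_\omega y_k$ show that $\widetilde M\prec_1\oplus N_k$. Hence, if $\mathcal C$ contains all the $N_k$'s, Proposition \ref{univ} gives
\begin{equation}\label{e4}
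M\prec_1\oplus N_k\prec_{\Lambda(M)}\ell_\infty(U_{\mathcal C})\prec_1U_{\mathcal C}.
\end{equation}

For (i), let $\mathcal C$ be the class of all tracial algebras with separable predual. Then $U_{\mathcal C}$ is finite, with separable predual, so it is a von Neumann subalgebra of a II$_1$ factor $U$ with separable predual. We have $U_{\mathcal C}\prec_1U$, and (i) follows from \eqref{e4}.

For (ii), let $\mathcal C$ consist of the tracial algebras $P$ with separable predual and $\Lambda(P)\le c$, and set $U_c=U_{\mathcal C}$. Truncating the direct sum, we see that $\Lambda(U_c)\le c$. Universality follows from \eqref{e4}. Since $U_c\simeq\ell_\infty(U_c)$, uniqueness follows from \eqref{pel}.
\end{proof}

\section{Some questions}

We have not been able to decide whether the approximation property can be removed from Theorem \ref{t2} (i). Johnson and Szankowski \cite{JS} showed that no separable Banach space contains all the others as complemented subspaces. However, we allow projections that are not weak* continuous, and Johnson \cite{Jo} found a separable space whose dual contains all the duals of separable spaces as complemented subspaces. So the Banach space results do not indicate which answer to expect.

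We do not know whether Connes embeddability is needed in Theorem \ref{t3}. For instance, is $L(\Gamma_1)\vt R\simeq L(\Gamma_2)\vt R$ for any two lattices $\Gamma_1,\Gamma_2$ in $Sp(n,1)$?

Lastly, Theorem \ref{t1} shows that an obstruction to c.p.\ factorizations need not be an obstruction to complete isomorphisms. A natural test case is whether $L(\F_2)$ and $L(\F_2\times\F_2)$ are completely isomorphic. We expect that they are not. They are not W$^*$-correlated, by \cite{DV}, but they are isomorphic as Banach spaces, by \cite{P21}.

\end{document}
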